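# String-net condensation at the speed limit: optimal-depth preparation of the Fibonacci condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal braiding of Fibonacci anyons and the sampling of chromatic polynomials both start from the Fibonacci string-net condensate (Fib-SNC). With local gates, the time to prepare this state must grow with its width, but the optimal rate has been unknown. The best estimate we know of for $N\times N$ plaquettes is $80N$ layers of CNOT gates. Here we prove that the optimal depth is $N+O(1)$. We give an exact circuit of this depth that uses nearest-neighbour CNOTs, single-qubit gates and no ancillas. Conversely, every local circuit of depth below $N-1$ has fidelity at most $2/\sqrt5$, however many ancillas it uses. The converse rests on a new inequality for Wilson loops of non-integer quantum dimension. Finally, we show that with free ancillas the toric code on the same lattice has optimal depth $2N/3+O(\sqrt N)$. Fibonacci order therefore takes asymptotically $3/2$ times as long to create.

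---

A topologically ordered state must be built before its anyons can be used, and the qubits decohere while it is being built. The preparation depth is thus a basic cost of any computation that starts from such a state. The Fib-SNC [1] is a particularly important case. Its anyons are universal under braiding, and its measurement statistics encode chromatic polynomials at $\phi+2$, where $\phi$ is the golden ratio [2]. Small instances have been realized on superconducting processors [3,4].

Local circuits need linear depth to create topological order [5,6], and sequential circuits attain this scaling [7–9]. For $N\times N$ Fibonacci plaquettes, Minev et al. [3] introduced dynamical string-net preparation (DSNP). They estimated its depth at $80N$ CNOT layers, against about $120N$ for Ref. [7]. The surface code has seen similar improvements in the prefactor [10]. Logarithmic depth is possible with long-range gates [11] or global measurement feedforward [12]. We consider the local setting of DSNP, which uses neither.

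In the sequential protocols, the condensate advances by one row only after a round of multi-qubit $F$-moves is complete, so the cost of an $F$-move multiplies $N$. The existing lower bounds do not say whether this is necessary. Nor do they say whether non-Abelian order is slower to create than Abelian order. We answer both questions.

We first fix the geometry. The hexagons of the patch are labelled $(i,j)$ with $1\le i,j\le N$ and $N\ge2$. The neighbours of $(i,j)$ are $(i\pm1,j)$, $(i,j\pm1)$ and $(i\pm1,j\mp1)$, and its centre has oblique coordinates $(x,y)=(2i-N-1,\,2j-N-1)$. One qubit sits at the midpoint of each edge. Two qubits are coupled if their edges share a vertex. The coupling graph is a kagome lattice filling $|x|,|y|\le N$, with steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$.

We use two circuit models, the first a special case of the second.

- A *bare circuit* acts only on these qubits, starting from $|0\cdots0\rangle$. Its depth counts layers of disjoint CNOTs on coupled pairs. Single-qubit gates are free.
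- A *general circuit* has any finite number of ancillas at each site, a product input and free on-site operations. A layer consists of arbitrary gates on disjoint sets of qubits, each confined to two coupled sites. Ancillas are discarded at the end.

Our first result is that *for a constant $C$ and every $N$, a bare circuit with $O(N^2\log N)$ CNOTs prepares the Fib-SNC exactly in depth*

$$t\le N+C. \tag{1}$$

The construction borrows the reconfigurable graphs of DSNP and the hierarchical refinement of König, Reichardt and Vidal [11]. The new ingredient is the schedule. We create the two outermost rows first, at the centre of the chip, and send them outward at one site per layer. Further rows follow, separated by gaps that double in size. Later rows have less far to travel, and the time saved pays for the $F$-moves that fill the gaps (see **Methods**). The cost of an $F$-move then enters only through $C$.

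Our second result shows that Eq. (1) is optimal up to the additive constant. Let $W_a$ be the Wilson loop that inserts a string of type $a$, with quantum dimension $d_a$, along the boundary of the patch. The condensate has $\langle W_a\rangle=d_a$. We prove that *the output of every general circuit of depth $t<N-1$ satisfies*

$$|\langle W_a\rangle|\le \lfloor d_a\rfloor+\big(d_a-\lfloor d_a\rfloor\big)^2 . \tag{2}$$

The right side is strictly below $d_a$ unless $d_a$ is an integer. For the Fibonacci string it is $1+\phi^{-2}\approx1.382$, against $\phi\approx1.618$. *The fidelity of such an output $\rho$ with the Fib-SNC $|\Psi\rangle$ therefore obeys*

$$\langle\Psi|\rho|\Psi\rangle\le 2/\sqrt5\approx0.894 . \tag{3}$$

The proof cuts the loop at the four corners and writes $\langle W_a\rangle$ as the trace of a product of two matrices (see SM Sec. B). To reach $d_a$, each matrix would need exactly $d_a$ singular values equal to one. The principle that a non-integer dimension forbids a trivial symmetric state is due to Chang et al. in field theory [13], and anomalies have been used before to bound entanglement on the lattice [14]. Equation (2) holds at finite size, tolerates errors, and needs only that opposite sides have disjoint past light cones. This last feature gives the sharp constant.

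The bound also covers local noise, and measurements whose outcomes travel at most one site per layer, since both can be run coherently on ancillas. By linearity it covers shared randomness. If gates may span $r$ couplings, the same proofs give the optimum $N/r+O(1)$. With two-qudit gates, they also give $N+O(1)$ for every model of SM Sec. A that has a non-integer dimension, such as the Ising string net.

Our third result shows that the coefficient depends on the topological order. *For the toric code on the same patch, the minimal depth $t_{\rm TC}$ of an exact general circuit satisfies*

$$\tfrac23(N-1)\le t_{\rm TC}\le\tfrac23N+O(\sqrt N) \tag{4}$$

(see SM Sec. C). No argument that applies to all topological orders could therefore have given the threshold $N-1$.

In summary, the Fib-SNC can be prepared asymptotically 80 times faster than the DSNP estimate, and no local circuit improves on this by more than an additive constant. These results are analytic and asymptotic. The constant $C$ is large and unoptimized, so we claim no gain at the sizes of present experiments. Our gate count also exceeds that of DSNP by a logarithmic factor. Two questions remain. The first is how small $C$ can be made. The second is whether the lower bound persists when a circuit need only reproduce the chromatic-polynomial statistics rather than the state.

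## Methods

*Protocol for preparing the condensate in depth $N+C$:*

Throughout, "bounded" means independent of $N$. A *local round* is a set of commuting gates of bounded range in which each qubit is touched a bounded number of times. Any unitary on a bounded connected set of qubits is exactly a bounded product of nearest-neighbour CNOTs and single-qubit gates [15]. Colouring the gates so that each colour uses disjoint sets shows that a local round has bounded depth.

We need two facts from SM Sec. A2.

1. The two-row condensate is prepared by boundedly many local rounds.
2. A new row is inserted between two consecutive rows by three local rounds. These alter only fresh qubits and the *strip* of edges joining the two rows. The labels of the two rows themselves serve only as controls.

*Transport.* For $1\le i\le N$, the qubits with $x=2i-N$ form a straight chain, which we call track $i$. A track has two sites per row of plaquettes. To move a qubit from site $0$ to site $\ell$ along an empty track, apply for $k=1,\dots,\ell$:

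- a CNOT from site $k-1$ to site $k$ in layer $k$;
- a CNOT from site $k$ to site $k-1$ in layer $k+2$.

This takes $\ell+2$ layers and leaves sites $0,\dots,\ell-1$ in $|0\rangle$. Site $k$ is busy only in layers $k$ to $k+3$, so further qubits can follow at intervals of four layers.

*Packets.* At each stage some of the $N$ rows exist, including rows $1$ and $N$. The state is the condensate on those rows, with some labels copied by CNOTs. A *gap* is the interval between two consecutive existing rows, and its height is the difference of their final row numbers. Its *packet* consists of its strip and its own copy of the labels of both rows. This is at most six qubits per column.

We store each packet in a *bay* of $b$ consecutive sites on every track, centred at the final position of the gap's midpoint. The constant $b$ is large enough to leave working space. Any bounded-range rearrangement in a bay then takes two local rounds of swaps through empty sites. We set $s=2b+4$ and keep all heights at least $s$.

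To *split* a gap of height $g$, insert a row, copy its labels, and send the two resulting packets to their bays. A new packet of height $g'$ travels $g-g'$ sites. It is therefore ready after at most $g-g'+c$ layers, for a constant $c$.

To *bisect* a gap, split it as evenly as possible and recurse until all heights are below $2s$. The travel distances telescope, so bisection takes at most

$$g+c\lceil\log_2 g\rceil \tag{5}$$

layers. Each packet and its descendants stay inside its own gap, so they do not collide.

*Schedule.* Prepare rows $1$ and $N$ in the central bay. At step $k=0,1,\dots$, the central gap has height

$$H_k=N-1-2(2^k-1)s .$$

If $H_{k+1}\ge s$, insert two rows to cut a gap of height $2^ks$ from each end of the central gap. Send the two outer packets to their bays, a distance $H_k-2^ks$, and bisect each on arrival. The central packet stays in place and begins the next step after $c$ layers. If instead $H_{k+1}<s$, then $H_k<3\cdot2^ks$, and we bisect the central gap and stop.

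We take $c$ large enough that an outgoing packet clears any bay before its successor enters. All packets move at the same speed, so no later packet or descendant catches an earlier one. Later packets also never enter an earlier packet's gap. Hence there are no collisions.

By Eq. (5), everything started at step $k$ finishes within

$$H_k+c\,(2k+4+\log_2 s)$$

layers of the start of step $0$. Since $H_k$ falls below $N$ by an amount exponential in $k$, this is at most $N+O(1)$, uniformly in $k$.

*Completion.* All gaps now have height below $2s$. Erase one copy of each shared row with CNOTs. We will fill each gap by inserting its missing rows from the top downward. Each surviving qubit is then flipped at most once more, and becomes an edge within one row of a gap border. Swap it to the site of that edge. These sites lie outside the bays, so the swaps are disjoint.

Now perform the insertions, taking each fresh qubit from the site of the edge it finally becomes. Lastly, copy the boundary labels onto the remaining outer edges. The whole completion takes boundedly many local rounds, which proves Eq. (1).

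There are $O(\log N)$ steps and $O(\log N)$ levels of bisection. Each uses $O(N^2)$ transport gates, and the local rounds use $O(N^2)$ gates in total. This gives the stated gate count.

# Supplemental Materials

## A. String-net condensates on triangulations

### 1. Conventions and known properties

We consider multiplicity-free Levin–Wen models with self-dual labels, positive dimensions $d_i$ and real $F$-symbols. The Fibonacci, Ising and toric-code models are examples. The branching rule $\delta_{ijk}\in\{0,1\}$ obeys $\sum_k\delta_{ijk}d_k=d_id_j$.

The symbol $F^{ijm}_{kln}$ vanishes unless the triples $(i,j,m)$, $(k,l,m)$, $(i,l,n)$ and $(j,k,n)$ are all allowed. On allowed labels it is an orthogonal matrix in $m,n$. The quantity $F^{ijm}_{kln}/\sqrt{d_md_n}$ has full tetrahedral symmetry.

We regard the exterior of the patch as one more plaquette, $\infty$, and work with the dual triangulation of the sphere. Its vertices are plaquettes and its edges carry the labels. We use the following standard properties [1,11].

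- The condensate $|\Psi\rangle$ is the unique ground state on the sphere. The loop operators $W_a$ of the plaquette $\infty$ are Hermitian and obey $W_aW_b=\sum_e\delta_{abe}W_e$ and $W_a|\Psi\rangle=d_a|\Psi\rangle$. Here $W_0$ projects onto the branching rules along the boundary.
- An $F$-move flips an edge, controlled by the four surrounding edges. It maps the condensate to that of the flipped triangulation.
- A vertex can be inserted in a triangle by adding a tadpole and applying two $F$-moves. This prepares three fresh edges, controlled by the sides of the triangle, and again maps condensate to condensate.

### 2. Creating and inserting rows

Consecutive outer edges of one hexagon carry equal labels. Until the last step of the protocol we keep only one of them, so each boundary plaquette has a single edge to $\infty$.

The labels of a row $u_1,\dots,u_N$ are those of its edges $u_iu_{i+1}$ and its edges to $\infty$. The strip between $u$ and the next row $v$ above it consists of the edges $u_iv_i$ and $u_{i+1}v_i$. To insert a row $w$, set $u_{N+1}=v_0=\infty$ and proceed as follows.

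1. Insert $w_i$ in the triangle $(u_i,u_{i+1},v_i)$, for $1\le i\le N$.
2. Flip $u_iv_i$ to $v_{i-1}w_i$, for $1\le i\le N$.
3. Flip $u_{i+1}v_i$ to $w_iw_{i+1}$, for $1\le i<N$.

The result is the same lattice with consecutive rows $u,w,v$. Within each step, no target of one move is a control of another, so the step is a local round. No label of $u$ or $v$ is ever a target.

For the initial two rows, we start from the DSNP strip of plaquettes [3]. It is made from $N$ independent loops by one round of $F$-moves, and each interior $u_i$ has an upper and a lower edge to $\infty$. Insert $v_i$ in the upper triangle $(u_i,u_{i+1},\infty)$ for $i<N$. Flip the upper edge $u_i\infty$ to $v_{i-1}v_i$ for $1<i<N$. Finally, insert $v_N$ in $(u_N,v_{N-1},\infty)$.

## B. Wilson-loop inequality and the depth lower bound

### 1. Cutting the loop into open strings

Fix $a$ and write $d=d_a$. Number the outer honeycomb edges cyclically, with labels $h_k$. Let $m_k$ be the label of the inward leg between edges $k$ and $k+1$, with $m_k=0$ if there is none. The operator $W_a$ leaves the legs unchanged and has matrix elements [1,11]

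$$\langle h'|W_a|h\rangle=\prod_k\sqrt{d_{h_k}d_{h'_k}}\;G_k,\qquad G_k=\frac{F^{m_kh_kh_{k+1}}_{a\,h'_{k+1}h'_k}}{\sqrt{d_{h_{k+1}}d_{h'_k}}}. \tag{B1}$$

By tetrahedral symmetry, $G_k$ is unchanged when primed and unprimed labels are exchanged. For the arc from edge $p$ to edge $q$, set

$$T_{pq}=\prod_{p\le k<q}G_k\prod_{p<k<q}\sqrt{d_{h_k}d_{h'_k}} .$$

First define an operator that slides a string end from $q$ to $p$:

$$M_{pq}|h_p,\dots,h_q,h'_q\rangle=\sum_{h'_p,\dots,h'_{q-1}}\sqrt{d_{h'_p}d_{h_q}}\;T_{pq}\,|h_p,h'_p,\dots,h'_q\rangle .$$

Its amplitude equals $\prod_{p\le k<q}F^{m_kh_kh_{k+1}}_{a\,h'_{k+1}h'_k}$. Taken in the order $k=q-1,\dots,p$, each factor replaces $h_{k+1}$ by $h'_k$, controlled by the leg and the two neighbouring entries of the list. Each factor has norm at most one, so $\|M_{pq}\|\le1$.

Next define an operator that creates an open string along the arc:

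$$V_{pq}|h_p,\dots,h_q\rangle=\frac1{\sqrt d}\sum_{h'}\sqrt{d_{h'_p}d_{h'_q}}\;T_{pq}\,\big|(h_p,h'_p),h'_{p+1},\dots,h'_{q-1},(h'_q,h_q)\big\rangle .$$

Each end now carries an ordered pair. The first entry is stored on the original edge and the second in an extra register, which is only a device of the proof.

The operator $V_{pq}$ is the isometry

$$|h_q\rangle\mapsto\sum_{h'_q}\delta_{ah_qh'_q}\sqrt{\frac{d_{h'_q}}{d\,d_{h_q}}}\;|h_q,h'_q,h_q\rangle$$

followed by $M_{pq}$. Hence $\|V_{pq}\|\le1$.

On an adjoining arc from $q$ to $n$, the symmetry of $G_k$ gives

$$V_{qn}^\dagger\big|(h'_q,h_q),h_{q+1},\dots,h_{n-1},(h_n,h'_n)\big\rangle=\frac1{\sqrt d}\sum_{h'_{q+1},\dots,h'_{n-1}}\sqrt{d_{h_q}d_{h_n}}\;T_{qn}\,|h'_q,\dots,h'_n\rangle .$$

In the product $V_{qn}^\dagger V_{pq}$, the shared edge $q$ acquires the weight $\sqrt{d_{h_q}d_{h'_q}}$ of an interior edge. Therefore

$$V_{qn}^\dagger V_{pq}=d^{-1}M_{pn},\qquad \|V_{qn}^\dagger V_{pq}\|\le 1/d . \tag{B2}$$

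Take the outer edges at $\pm(N,N-1)$ and $\pm(N,-N)$ as corners, numbered $1,2,3,4$ in cyclic order. They bound four arcs $A=(12)$, $B=(23)$, $C=(34)$ and $D=(41)$. The same joining at all four corners reproduces Eq. (B1):

$$W_a=d^2\,V_D^\dagger V_B^\dagger V_AV_C . \tag{B3}$$

These identities hold on the whole Hilbert space, including states that violate the branching rule.

### 2. Proof of the inequality

Let $U$ be a general circuit of depth $t<N-1$, and write $|0\rangle$ for its product input. Put $\tilde V_A=U^\dagger V_AU$, where $U$ acts trivially on the extra registers. Apart from those registers, $\tilde V_A$ acts only on the set $R_A$ of sites within distance $t$ of arc $A$ and its legs. Define the same objects for $B$, $C$ and $D$.

Together with their legs, the four arcs lie in the half-planes $y\le-(N-1)$, $x\ge N-1$, $y\ge N-1$ and $x\le-(N-1)$. Each layer changes a coordinate by at most one, so

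$$R_A\cap R_C=R_B\cap R_D=\emptyset . \tag{B4}$$

It follows that the four sets

$$S_1=R_D\cap R_A,\quad S_2=R_A\cap R_B,\quad S_3=R_B\cap R_C,\quad S_4=R_C\cap R_D$$

are pairwise disjoint. Let $K_i$ be the Hilbert space of $S_i$ together with the extra register at corner $i$. Define

$$|\chi_A\rangle=\langle0|_{R_A\setminus(S_1\cup S_2)}\,\tilde V_A\,|0\rangle_{R_A}\ \in K_1\otimes K_2 ,$$

and cyclically $\chi_B$, $\chi_C$ and $\chi_D$. Each has norm at most one. Their coefficient matrices $X_A,X_B,X_C,X_D$ thus have Hilbert–Schmidt norm at most one.

By Eq. (B4), the vector $\tilde V_A\tilde V_C|0\rangle$ is a tensor product over $R_A$, $R_C$ and the remaining sites, which are still in $|0\rangle$. The analogous statement holds for $\tilde V_B\tilde V_D|0\rangle$. In their overlap, each site belonging to only one of the four sets $R$ is projected onto $|0\rangle$. Equation (B3) therefore gives

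$$\langle W_a\rangle=d^2\langle\chi_B\otimes\chi_D|\chi_A\otimes\chi_C\rangle=\operatorname{tr}(YZ), \tag{B5}$$

where $Y=d\,X_A\overline{X_B}$, $Z=d\,X_C\overline{X_D}$, and the bar denotes complex conjugation.

We bound $Y$ in two ways. First, its trace norm obeys

$$\|Y\|_1\le d\,\|X_A\|_2\|X_B\|_2\le d .$$

Second, take unit vectors $\xi\in K_3$ and $\eta\in K_1$, and extend each by $|0\rangle$ on all other sites. Since $S_3$ misses $R_A$ and $S_1$ misses $R_B$, the same factorization gives

$$\langle\eta|Y|\xi\rangle=d\,\langle\eta\otimes\chi_B|\chi_A\otimes\xi\rangle=d\,\langle\eta,0|\tilde V_B^\dagger\tilde V_A|\xi,0\rangle .$$

By Eq. (B2), this has modulus at most one.

The singular values of $Y$ thus lie in $[0,1]$ and sum to at most $d$. By convexity, the sum of their squares is largest when $\lfloor d\rfloor$ of them equal one and one more equals $d-\lfloor d\rfloor$. Hence

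$$\|Y\|_2^2\le\beta:=\lfloor d\rfloor+(d-\lfloor d\rfloor)^2 .$$

The same bound holds for $Z$. Applying Cauchy–Schwarz to Eq. (B5) gives $|\langle W_a\rangle|\le\beta$, which is Eq. (2).

### 3. Fidelity bounds

Let $f=\langle\Psi|\rho|\Psi\rangle$. For the Fibonacci string, $W_\tau^2=W_0+W_\tau$, so the eigenvalues of $W_\tau$ lie in $\{\phi,0,-1/\phi\}$. Then

$$1+\phi^{-2}\ge\langle W_\tau\rangle\ge\phi f-\frac{1-f}{\phi}=\sqrt5\,f-\phi^{-1}.$$

Since $\phi^{-1}+\phi^{-2}=1$, this proves Eq. (3).

For the other models, Eqs. (B2) and (B3) give $\|W_a\|\le d$. The same reasoning yields $f\le\frac12(1+\beta/d)$, which is below one whenever $d$ is not an integer.

## C. Optimal depth for the toric code

The toric-code condensate is the uniform superposition of the edge labels $\sigma_p+\sigma_q \bmod 2$. Here each plaquette $p$ carries a bit $\sigma_p$, and $\sigma_\infty=0$. Up to an additive constant, distance in the coupling graph is given by the norm $\max(|x|,|y|,|x+y|)$.

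### 1. Lower bound

We use a string-deformation argument of the kind found in Refs. [5,6]. Divide the outer edges into two arcs at the corners $\pm(N,N)$, and let $P_1,P_2$ be the products of Pauli $X$ along them. Their product fixes the condensate, so they act on it identically.

Let $Q$ be the product of Pauli $Z$ over the qubits on the line $x+y=0$. It fixes the condensate and anticommutes with $P_1$.

Suppose $U$ prepares the state in depth $t<\frac23(N-1)$. The vector $U^\dagger P_1U|0\rangle=U^\dagger P_2U|0\rangle$ agrees with $|0\rangle$ outside the intersection of the past light cones of the two arcs. On that intersection,

$$|x+y|\ge2(N-1-t)>t .$$

But $U^\dagger QU$ is supported in $|x+y|\le t$. Its expectation in this vector is therefore $+1$, whereas anticommutation requires $-1$. This proves the left side of Eq. (4).

### 2. Preparation protocol

We first cover the patch by curves that end on the boundary, each with a marked *source* point. Measure coordinates in units of $N$. The triangle $|y|\le x\le1$ is covered by two families.

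- For $\frac13\le u\le1$, take the segment from $(u,u)$ to $(1,u)$, with source $(u,u)$.
- For $0\le\lambda\le1$, take the broken line from the origin through its source $z_\lambda$ to $e_\lambda$, where

$$z_\lambda=(1-\lambda)\big(\tfrac13,\tfrac13\big)+\lambda\big(\tfrac12,-\tfrac12\big),\qquad e_\lambda=(1-\lambda)\big(1,\tfrac13\big)+\lambda(1,-1).$$

In the second family, the first legs sweep a triangle and the second legs sweep a convex quadrilateral. Distinct curves of this family therefore meet only at the origin.

Every point is within distance $\frac23$ of its source. For the second family this follows by checking $\lambda=0,1$ and using convexity of the norm. The isometries $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$ extend the cover to the whole patch. Curves that meet away from the origin have the same source.

Now return to lattice units and bundle the curves into *sectors*, using parameter intervals of length about $N^{-1/2}$. Set aside the plaquettes within distance $\kappa\sqrt N$ of the origin, for a large constant $\kappa$. Outside this hole, each sector is many plaquettes wide. After reassigning plaquettes along sector borders if necessary, three properties hold.

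- The plaquettes of each sector form a connected set adjacent to $\infty$.
- Each sector lies within $\frac23N+O(\sqrt N)$ of one source site.
- Adjacent sectors have source sites within $O(\sqrt N)$ of each other.

In each sector, choose a spanning tree of its plaquettes and join it to $\infty$ by one edge. The tree labels are independent uniform bits, and $\sigma_p$ is their sum along the path from $p$ to $\infty$. Every other edge that does not touch the hole has a label equal to a parity of tree labels from one sector or two adjacent sectors. The circuit has three stages.

1. Prepare each sector's tree qubits in $|+\rangle$ at its source. Send CNOT copies to the sources of adjacent sectors, compute the remaining labels there, then return and erase the copies. This takes $O(\sqrt N)$ layers.
2. Send every edge qubit to its final site along its own chain of ancillas. This takes $\frac23N+O(\sqrt N)$ layers.
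3. Fill the hole. The labels around its rim determine the rim bits $\sigma_p$ up to a common flip. Controlled on these labels, prepare the missing edges in the uniform superposition of compatible values. This operation has range $O(\sqrt N)$, so gathering the qubits at one site and returning them takes $O(\sqrt N)$ layers.

The output is exactly the toric-code condensate, which proves the right side of Eq. (4).
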